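\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[a4paper,left=22mm,right=22mm,top=30mm,bottom=25mm]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sfq}{\mathsf{q}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ld}{ld}

\begin{document}

\title[Effective projective normality of secant varieties]{A short proof of effective projective normality\\ for the first and second secant varieties}
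\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Park found effective conditions on an adjoint line bundle under which the first and second secant varieties of a smooth projective complex variety are projectively normal and Du Bois, and they determined when the singularities are Cohen--Macaulay or rational. We give a simpler proof of their theorem, with the same bounds. The main step is one application of Nadel vanishing on a smooth variety, with a multiplier ideal that is read off from a $2\times 3$ matrix.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $X$ be an $n$-dimensional smooth projective variety over $\CC$, embedded in $\PP^r=\PP H^0(X,L)$ by a very ample line bundle $L$. Its \emph{$k$-th secant variety} $\Sigma_k\subseteq \PP^r$ is the closure of the union of the linear spans of $k+1$ points of $X$. For curves, Ein--Niu--Park \cite{ENP}, building on work of Bertram \cite{Bertram}, showed under a sharp degree bound that $\Sigma_k$ is projectively normal and Du Bois. In higher dimensions, effective statements are formulated for adjoint line bundles
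$$
L=\omega_X\otimes H^m\otimes P,\qquad \text{$H$ very ample, $P$ nef}.
$$
By Ein--Lazarsfeld \cite[Theorem 1]{EL}, $X=\Sigma_0$ is projectively normal if $m\geq n+2$. For $m\geq 2n+2$, Ullery \cite{Ullery} proved that $\Sigma_1$ is normal, and Chou--Song \cite{CS} proved that it is Du Bois. Choi--Lacini--Park--Sheridan \cite{CLPS} obtained the projective normality of $\Sigma_1$ for $m\geq 4n$, and that of $\Sigma_2$ for sufficiently positive $L$. Choi--Park then established the following theorem, of which we give a simpler proof.

\begin{thm}[{\cite[Theorem 1.1]{CP}}]\label{thm:main}
Let $n\geq 2$, and let $L=\omega_X\otimes H^m\otimes P$ be as above. Suppose that $k\in\{1,2\}$ and $m\geq (k+1)(n+1)$. Then:
\begin{enumerate}
\item $\Sigma_k$ is normal and Du Bois.
\item The embedding $\Sigma_k\subseteq\PP^r$ is projectively normal.
\item $H^i(\Sigma_k,\cO_{\Sigma_k}(\ell))=0$ whenever $i,\ell>0$.
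\item $\Sigma_k$ is Cohen--Macaulay exactly when $H^i(X,\cO_X)=0$ for all $0<i<n$, and it is then arithmetically Cohen--Macaulay in $\PP^r$.
\item The singularities of $\Sigma_k$ are rational exactly when $H^i(X,\cO_X)=0$ for all $i>0$.
\end{enumerate}
\end{thm}

We do not consider the equations and syzygies of $\Sigma_1$, for which see \cite[Theorems 1.2 and 1.3]{CP} and the subsequent work of Lacini \cite{Lacini}.

\medskip

The proof in \cite{CP} starts from vanishing theorems on the singular nested Hilbert schemes $X^{[1,2,3]}$ and $X^{[1,2,3,4]}$. It needs both to have Gorenstein canonical singularities, which for the second rests on a separate paper of Choi \cite{Choi}. The vanishing is carried to the secant bundle by nested inductions along its boundary strata. It is then converted into vanishing for exterior powers of a kernel bundle, and combined with a theorem of Danila \cite{Danila}.

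None of these steps is needed here. Let $B$ be the secant bundle, $D\subseteq B$ the exceptional divisor of its map to the secant variety, and $\fa$ the ideal sheaf of the universal subscheme in the smooth variety $X\times B$. The leading monomials of two explicit polynomials show that
$$
\cJ\big((1-\epsilon)(X\times D),\,\fa^n\big)=\fa\qquad\text{for $0<\epsilon<1$}.
$$
Nadel vanishing for this multiplier ideal gives the required surjectivity of multiplication maps in all degrees at once. For (4) and (5), where \cite{CP} refers to \cite{CLPS} for details, we give a complete proof by a Mayer--Vietoris sequence.

The induction on $k$ through $\cO_B(-D)$, the class of $D$, and the route to the Du Bois property are taken from \cite{CS, ENP, CLPS}. Choi--Park observed that $D$ is semi-log canonical \cite[\S 2.3]{CP}, but used this only to see that $D$ is Du Bois. The new points are the displayed formula and the use of $D$ as a boundary in the vanishing theorem. The model for this argument is the proof of the projective normality of $X$ by Bertram--Ein--Lazarsfeld \cite{BEL}, where the universal subscheme is the diagonal of $X\times X$. The gluing description of $D$ and the K\"unneth computations in Lemma \ref{lem:q} are close to those in \cite[\S\S 2--3]{CP2}.

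\medskip

Section \ref{sec:prelim} sets up notation and states the standard results that we use. Section \ref{sec:van} contains the local computation and the vanishing theorem. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\noindent From now on we index by the number of points, writing $\sigma_k:=\Sigma_{k-1}$ as in \cite{CLPS, CP}. The standing assumptions become
$$
n\geq 2,\qquad k\in\{2,3\},\qquad L=\omega_X\otimes H^m\otimes P,\qquad m\geq k(n+1).
$$
Put $V:=H^0(X,L)$. By Kodaira vanishing and Castelnuovo--Mumford regularity, $\omega_X\otimes H^{n+1}\otimes P$ is globally generated. Since $m-n-1\geq 2k-1$, it follows that every subscheme of $X$ of length at most $2k$ imposes independent conditions on $V$. In formulas for divisor classes we use additive notation and omit pullbacks.

\subsection{Hilbert schemes of points}
For the standard facts in this paragraph, see \cite{Cheah} and \cite[\S\S 1--2]{CLPS}. For $j\leq 3$, the Hilbert scheme $X^{[j]}$ is smooth and irreducible of dimension $jn$. Let $\cZ_j\subseteq X\times X^{[j]}$ be the universal subscheme. Thus $\cZ_1$ is the diagonal, and $\cZ_2$ is the blow-up of $X\times X$ along the diagonal. The variety $X^{[k-1,k]}$ of pairs $\eta\subseteq\xi$ of lengths $k-1$ and $k$ is the blow-up of $X\times X^{[k-1]}$ along the smooth center $\cZ_{k-1}$, where the map to $X$ records the residual point $\xi-\eta$. A line bundle $F$ on $X$ gives a rank $j$ bundle $E_{j,F}$ on $X^{[j]}$ with fibers $H^0(F|_\xi)$. Moreover, $F^{\boxtimes k}$ descends to the symmetric product $X^{(k)}$. The pullback of the descended bundle to $X^{[k]}$ is denoted by $T_F$, and it is nef if $F$ is nef. With $\delta:=-\det E_{k,\cO_X}$, one has
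\begin{equation}\label{eq:classes}
\det E_{k,F}=T_F-\delta\qquad\text{and}\qquad K_{X^{[k]}}=T_{\omega_X}+(n-2)\delta .
\end{equation}

\begin{lem}\label{lem:N}
The line bundle $N:=\det E_{k,H^k}=kT_H-\delta$ is ample, and $\sI_{\cZ_k}\otimes(H^k\boxtimes N)$ is globally generated.
\end{lem}

\begin{proof}
A length $k$ subscheme of a projective space imposes independent conditions on forms of degree $k$, and it is cut out by such forms. Hence $H^0(H^k)\otimes\cO_{X^{[k]}}\to E_{k,H^k}$ is surjective, and the resulting map from $X^{[k]}$ to a Grassmannian is injective. So $N$ is ample. Let $M$ be the kernel of this surjection. The map $\pr_2^*M\to\sI_{\cZ_k}\otimes\pr_1^*H^k$ is surjective, since it is so on every fiber of $\pr_2$. Finally, Cramer's rule gives a surjection $\wedge^{k+1}H^0(H^k)\otimes\cO_{X^{[k]}}\to M\otimes N$.
\end{proof}

\subsection{Secant varieties}\label{subsec:secant}
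For $1\leq j\leq k$, the \emph{secant bundle}
$$
B^j:=\PP(E_{j,L})=\{(p,\xi)\in\PP^r\times X^{[j]}\mid p\in\langle\xi\rangle\}
$$
is smooth of dimension $d_j:=j(n+1)-1$. The first projection is a surjection $\alpha_j\colon B^j\to\sigma_j$, and $B^1=\sigma_1=X$. On any scheme over $\PP^r$, we write $\cO(\ell)$ for the pullback of $\cO_{\PP^r}(\ell)$. Let $\cW_j\subseteq X\times B^j$ be the preimage of $\cZ_j$. It is finite, flat and generically \'etale over $B^j$, hence reduced of pure codimension $n$.

If $\xi$ and $\xi'$ have length at most $k$, then $\xi\cup\xi'$ imposes independent conditions on $V$, so $\langle\xi\rangle\cap\langle\xi'\rangle=\langle\xi\cap\xi'\rangle$. Therefore, among the subschemes of length at most $k$ whose span contains a given $p\in\sigma_k$, there is a smallest one $\xi_p$. Its length is at most $j$ if and only if $p\in\sigma_j$.

A point $p\in\langle\xi\rangle$ is a nonzero functional $\phi$ on $H^0(L|_\xi)$, up to scale. It defines a pairing
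$$
H^0(\cO_\xi)\times H^0(L|_\xi)\longrightarrow\CC,\qquad (f,s)\longmapsto\phi(fs).
$$
On $B^k$ this is a map $E_{k,\cO_X}\otimes E_{k,L}\to\cO(1)$, and we let $D_k\subseteq B^k$ be the zero scheme of its determinant. The pairing is degenerate exactly when $\phi$ kills a nonzero $\cO_\xi$-submodule of $L|_\xi$, that is, when $\xi_p\neq\xi$. So $D_k$ is a divisor with support $\alpha_k^{-1}(\sigma_{k-1})$. The map $\alpha_k$ is injective off $D_k$, hence birational. By \eqref{eq:classes},
\begin{equation}\label{eq:D}
\cO(k)-D_k=A:=T_L-2\delta\qquad\text{and}\qquad K_{B^k}+D_k=T_{\omega_X}+(n-1)\delta .
\end{equation}
We will also use the smooth variety
$$
B^{k-1,k}:=B^{k-1}\times_{X^{[k-1]}}X^{[k-1,k]}=\{(p,\eta,\xi)\mid p\in\langle\eta\rangle,\ \eta\subseteq\xi\},
$$
which is the blow-up of $X\times B^{k-1}$ along the smooth center $\cW_{k-1}$. Forgetting $\eta$ gives a surjection $\nu\colon B^{k-1,k}\to D_k$.

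\subsection{Singularities of pairs}
Let $Y$ be a smooth variety, $\Gamma$ an effective $\mathbb{Q}$-divisor, $\fa\neq 0$ an ideal sheaf, and $c\geq 0$. For a divisorial valuation $v$ over $Y$, let $\ld(v)\geq 1$ be its log discrepancy. The triple $(Y,\Gamma,\fa^c)$ is \emph{log canonical} if $\ld(v)\geq v(\Gamma)+c\,v(\fa)$ for all $v$. This condition is local in the analytic topology, and it is unchanged by taking the product with a smooth variety. The \emph{multiplier ideal} $\cJ(\Gamma,\fa^c)$ consists of the local functions $f$ with
$$
v(f)+\ld(v)>v(\Gamma)+c\,v(\fa)\qquad\text{for all $v$}.
$$
We use \emph{Nadel vanishing} \cite[\S 9.4]{Laz} in the following form. If $Y$ is projective, and $F,G$ are line bundles such that $\fa\otimes F$ is globally generated and $G-K_Y-\Gamma-cF$ is ample, then $H^i(Y,G\otimes\cJ(\Gamma,\fa^c))=0$ for $i>0$.

The next lemma is a standard degeneration argument; compare \cite{dFEM}, and \cite{Knutson} for an analogue for Frobenius splittings.

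\begin{lem}\label{lem:initial}
Give the variables $t_1,\dots,t_e$ positive integer weights $w_1,\dots,w_e$. If $f\in\CC[t_1,\dots,t_e]$ has a unique monomial of highest weight and this monomial is squarefree, then $(\CC^e,\operatorname{div}f)$ is log canonical.
\end{lem}

\begin{proof}
Let $w$ be the highest weight. For $c\in\CC^e$, put $f_s(t):=s^wf(c_1+s^{-w_1}t_1,\dots,c_e+s^{-w_e}t_e)$. This is a polynomial in $s$ and $t$, and $f_0$ defines a reduced normal crossing divisor. By lower semicontinuity of the log canonical threshold \cite{DK}, $\operatorname{div}f_s$ is log canonical at the origin for general $s$. For $s\neq0$, this germ is isomorphic to the germ of $\operatorname{div}f$ at $c$.
\end{proof}

Let $g\colon T'\to T$ be a morphism of reduced projective schemes, $S\subseteq T$ a reduced closed subscheme, and $S':=g^{-1}(S)_{\mathrm{red}}$. We say that $(g,S)$ \emph{satisfies excision} if $\sI_S\to Rg_*\sI_{S'}$ is an isomorphism. Equivalently, the natural maps form a Mayer--Vietoris triangle $\cO_T\to Rg_*\cO_{T'}\oplus\cO_S\to Rg_*\cO_{S'}\xrightarrow{+1}$. We need three general facts.
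\begin{itemize}
\item[(DB1)] If $D$ is an effective divisor on a smooth variety $Y$ and $(Y,D)$ is log canonical, then $D$ is reduced and Du Bois \cite[Theorem 1.4]{KK}. Rational singularities are Du Bois \cite{Kovacs}.
\item[(DB2)] If $(g,S)$ satisfies excision and $T',S',S$ are Du Bois, then so is $T$ \cite[Theorem 1.6]{KK}.
\item[(DB3)] If $g$ is an isomorphism over $T\setminus S$ and $T',S',T,S$ are Du Bois, then $(g,S)$ satisfies excision \cite[Proposition 4.11]{DuBois}.
\end{itemize}

\section{Cohomology vanishing results on secant bundles}\label{sec:van}

\noindent In this section we put $Y:=X\times B^k$, $D:=X\times D_k$ and $\fa:=\sI_{\cW_k}\subseteq\cO_Y$.

\begin{prop}\label{prop:lc}
Every divisorial valuation $v$ over $Y$ satisfies
$$
\ld(v)\geq v(D)+(n-1)\,v(\fa)\qquad\text{and}\qquad \ld(v)\geq n\,v(\fa).
$$
In particular, $(B^k,D_k)$ is log canonical, so $D_k$ is reduced and Du Bois.
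\end{prop}

\begin{proof}
Let $\Delta$ be a local equation of $D$. It suffices to find, locally, two functions with log canonical divisors: a product of $\Delta$ with $n-1$ elements of $\fa$, and a product of $n$ elements of $\fa$.

Fix a point $(o,[\phi_0],\xi_0)\in Y$ and choose general sections $s_0,\dots,s_n\in V$. Trivialize $L$ by $s_0$, and put $x_i:=s_i/s_0$. These functions identify an analytic neighborhood of $\{o\}\cup\xi_0$ with an open subset of $\CC^n$. Moreover, $1,x_1,\dots,x_{k-1}$ is a basis of $\cO_{\xi_0}$, and $\phi_0(1)\neq0$. So we may replace $Y$ by the space of triples consisting of a point of $\CC^n$, a subscheme $\xi\subseteq\CC^n$ for which $1,x_1,\dots,x_{k-1}$ is a basis of $\cO_\xi$, and a functional $\phi$ on $\cO_\xi$ with $\phi(1)=1$. Translations of $\CC^n$ act on this space and preserve $D$ and $\fa$. They split it as the product of $\CC^n$ with the slice
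$$
\phi(x_1)=\dots=\phi(x_n)=0,
$$
to which we now restrict. On the slice, $\phi$ is the coefficient of $1$ in our basis. For each $j\geq k$, the scheme $\xi$ has an equation $z_j:=x_j-\sum_{1\leq i<k}u_{ji}x_i$, where the $u_{ji}$ are free parameters. We use $z_j$ as a coordinate in place of $x_j$. The remaining equations of $\xi$ involve only $x_1,\dots,x_{k-1}$.

\medskip

If $k=2$, the remaining equation is $f=x_1^2+ax_1+b$ with free parameters $a,b$, and $\Delta=\phi(x_1^2)=-b$. Both $\Delta z_2\cdots z_n$ and $fz_2\cdots z_n$ define reduced normal crossing divisors, as required.

\medskip

If $k=3$, write $x,y$ for $x_1,x_2$. The remaining equations express $x^2,xy,y^2$ in the basis $1,x,y$. They are the $2\times2$ minors of
\begin{equation}\label{eq:matrix}
\begin{pmatrix} x+a_1& y+a_2& a_3\\ b_1& x+b_2& y+b_3\end{pmatrix}
\end{equation}
with six free parameters $a_i,b_i$. This is a familiar chart of the Hilbert scheme (cf.\ \cite{Haiman}), and it can be verified as follows. With $[ij]:=a_ib_j-a_jb_i$, the minors are
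\begin{align*}
f_{12}&=x^2+(a_1+b_2)x-b_1y+[12],\\
f_{13}&=xy+b_3x+a_1y+[13],\\
f_{23}&=y^2-a_3x+(a_2+b_3)y+[23].
\end{align*}
The rows of \eqref{eq:matrix} lift the two syzygies of $x^2,xy,y^2$, so the quotient by the minors has basis $1,x,y$. Every $\xi$ arises exactly once. Indeed, the six linear coefficients above are arbitrary, and for any $\xi$ they determine the constant terms, as one sees by comparing the coefficients of $x$ and $y$ in the identities $x\cdot xy=y\cdot x^2$ and $y\cdot xy=x\cdot y^2$ in $\cO_\xi$.

Thus $\fa=(f_{12},f_{13},f_{23},z_3,\dots,z_n)$, and
$$
\Delta=\phi(x^2)\phi(y^2)-\phi(xy)^2=(a_1b_2-a_2b_1)(a_2b_3-a_3b_2)-(a_1b_3-a_3b_1)^2 .
$$
Assign weights as in the table, with weight $1$ for all other variables.
$$
\begin{array}{c|cccc|c}
\text{polynomial}& x,y& a_2,b_2& a_1,b_3& a_3,b_1&\text{monomial of highest weight}\\ \hline
\Delta\cdot f_{13}\cdot z_3\cdots z_n&4&3&2&1& a_1a_2b_2b_3\cdot xy\cdot z_3\cdots z_n\\
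f_{12}\cdot f_{23}\cdot z_3\cdots z_n&2&1&1&3& b_1y\cdot a_3x\cdot z_3\cdots z_n
\end{array}
$$
Both monomials are squarefree, so Lemma \ref{lem:initial} completes the proof.
\end{proof}

\begin{rem}\label{rem:Z3}
The six entries of \eqref{eq:matrix} are independent coordinates. Hence $\cW_3$ is locally the product of a smooth variety with the cone over the Segre variety $\PP^1\times\PP^2$. As $\cW_3\to\cZ_3$ is smooth and surjective, we recover the known fact that $\cZ_3$ has rational singularities.
\end{rem}

\begin{thm}\label{thm:van}
Put $G_\ell:=\cO(\ell)\otimes\cO_{B^k}(-D_k)$. For every $i>0$, we have
\begin{enumerate}
\item $H^i(B^k,G_\ell)=0$ if $\ell\geq1$;
\item $H^i(X\times B^k,\,\sI_{\cW_k}\otimes(L\boxtimes G_\ell))=0$ if $\ell\geq k$.
\end{enumerate}
\end{thm}

\begin{proof}
If $1\leq\ell<k$, then $G_\ell$ has degree $\ell-k$ on the fibers $\PP^{k-1}$ of $B^k\to X^{[k]}$, so all of its cohomology vanishes. Let $\ell\geq k$. Since $N$ is ample on $X^{[k]}$ and $D_k$ is relatively ample, $N+\epsilon D_k$ is ample on $B^k$ for some rational $0<\epsilon<1$. By \eqref{eq:D},
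\begin{equation}\label{eq:ample}
G_\ell-K_{B^k}-(1-\epsilon)D_k-nN=(N+\epsilon D_k)+\cO(\ell-k)+\big(m-k(n+1)\big)T_H+T_P .
\end{equation}
This class is ample because $m\geq k(n+1)$. As $(B^k,D_k)$ is log canonical, the multiplier ideal of $(1-\epsilon)D_k$ is trivial. Since $N$ is nef on $B^k$, Nadel vanishing gives (1).

The class $L-K_X-nkH$ is ample as well. By \eqref{eq:ample} and Lemma \ref{lem:N}, Nadel vanishing on $Y$ with $F=H^k\boxtimes N$ gives (2), provided that
$$
\cJ\big((1-\epsilon)D,\fa^n\big)=\fa .
$$
The order of vanishing along a component of $\cW_k$ is a valuation with $\ld(v)=n$ and $v(\fa)=1$. So every element of the multiplier ideal vanishes on the reduced scheme $\cW_k$, and lies in $\fa$. The opposite inclusion holds if
$$
\ld(v)>(1-\epsilon)\,v(D)+(n-1)\,v(\fa)\qquad\text{for all $v$}.
$$
When $v(D)>0$, this follows from the first inequality of Proposition \ref{prop:lc}. When $v(D)=0$, it follows from the second one and $\ld(v)>0$.
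\end{proof}

\section{Effective results for secant varieties}\label{sec:proof}

\noindent We now deduce Theorem \ref{thm:main} for $\sigma_k=\Sigma_{k-1}$, keeping the notation of the previous sections.

\subsection{Proof of Theorem \ref{thm:main} (1)--(3)}

\begin{lem}\label{lem:ideal}
For every $\ell\geq0$, the subspace $H^0(B^k,G_\ell)\subseteq H^0(B^k,\cO(\ell))$ lies in the image of $S^\ell V$.
\end{lem}

\begin{proof}
For $\ell<k$ the subspace is zero. Let $s\in H^0(G_k)$. We view $s$ as a function $s(\phi,\xi)$ on the total space of $E_{k,L}^\vee$, which is closed in $V^\vee\times X^{[k]}$. It is homogeneous of degree $k$ in $\phi$, and it vanishes when $\phi$ is in the affine cone over $\sigma_{k-1}$. For distinct points $p_1,\dots,p_k\in X$ and vectors $\phi_i\in L_{p_i}^\vee\subseteq V^\vee$, put
$$
\Phi(\phi_1,\dots,\phi_k):=s(\phi_1+\dots+\phi_k,\{p_1,\dots,p_k\}).
$$
For fixed points $p_i$, this is a form of degree $k$ that vanishes when some $\phi_i$ is zero, so it is multilinear. Thus $\Phi$ is a symmetric section of $L^{\boxtimes k}$ away from the diagonals. These have codimension $n\geq2$, so $\Phi$ extends to $X^k$ and is a symmetric multilinear form on $V^\vee$. If two of the $p_i$ coincide, then $\sum\phi_i$ lies in the cone over $\sigma_{k-1}$, so $\Phi(\phi_1,\dots,\phi_k)=0$ by continuity and the compactness of $X^{[k]}$. Expanding, we get $\Phi(\phi,\dots,\phi)=k!\,\Phi(\phi_1,\dots,\phi_k)$ for $\phi=\sum\phi_i$. Hence $s$ is the restriction of the form $\Phi(\phi,\dots,\phi)/k!\in S^kV$.

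It remains to see that the multiplication map $V\otimes H^0(G_\ell)\to H^0(G_{\ell+1})$ is surjective for $\ell\geq k$. Since $G_\ell=\cO(\ell-k)\otimes A$, it factors, as in the proof of \cite[Theorem 4.2]{CP}, as
$$
V\otimes H^0(G_\ell)\longrightarrow H^0(\cW_k,L\boxtimes G_\ell)=H^0(X^{[k]},E\otimes S^{\ell-k}E\otimes A)\longrightarrow H^0(X^{[k]},S^{\ell-k+1}E\otimes A),
$$
where $E:=E_{k,L}$. The first map is surjective by Theorem \ref{thm:van} (2). The second is surjective because $E\otimes S^{\ell-k}E\to S^{\ell-k+1}E$ splits.
\end{proof}

We prove (1)--(3), together with the surjectivity of $S^\ell V\to H^0(B^k,\cO(\ell))$ for all $\ell\geq0$, by induction on $k$. For $B^1=\sigma_1=X$, these statements are the theorem of Ein--Lazarsfeld quoted in the introduction and Kodaira vanishing.

Since $D_k$ is reduced and $\nu$ is surjective, pullback gives an injection
$$
H^0(D_k,\cO(\ell))\hookrightarrow H^0(B^{k-1,k},\cO(\ell))=H^0(B^{k-1},\cO(\ell)).
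$$
By induction, $S^\ell V$ maps onto the right-hand side, hence onto $H^0(D_k,\cO(\ell))$. By Lemma \ref{lem:ideal}, it then maps onto $H^0(B^k,\cO(\ell))$. It follows that $\alpha_{k*}\cO_{B^k}=\cO_{\sigma_k}$ and $\alpha_{k*}\cO_{D_k}=\cO_{\sigma_{k-1}}$, and that $\sigma_k$ is normal and projectively normal.

Theorem \ref{thm:van} (1) for $\ell\gg0$ shows that $R^i\alpha_{k*}\cO_{B^k}(-D_k)=0$ for $i>0$. Therefore $(\alpha_k,\sigma_{k-1})$ satisfies excision:
\begin{equation}\label{eq:excision}
R\alpha_{k*}\cO_{B^k}(-D_k)=\sI_{\sigma_{k-1}/\sigma_k}.
\end{equation}
As $B^k$, $D_k$ and $\sigma_{k-1}$ are Du Bois, so is $\sigma_k$ by (DB2). Finally, \eqref{eq:excision} and Theorem \ref{thm:van} (1) give $H^i(\sI_{\sigma_{k-1}/\sigma_k}(\ell))=0$ for $i,\ell>0$, so (3) for $\sigma_k$ follows from (3) for $\sigma_{k-1}$. \qed

\subsection{Proof of Theorem \ref{thm:main} (4) and (5)}
Write
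$$
\sH:=H^*(X,\cO_X)=\CC\oplus U,\qquad U:=\bigoplus_{i>0}H^i(X,\cO_X).
$$
For graded vector spaces, $S^j$ denotes the symmetric tensors with respect to the Koszul sign rule, and we put $\wedge^2U:=(U\otimes U)/S^2U$. Thus $H^*(X^{(j)},\cO)=S^j\sH$.

Fix $\ell\in\mathbb{Z}$. For a projective scheme $T$ over $\PP^r$, let $\sh(T)$ be the graded vector space $H^*(T,\cO(\ell))$. For a morphism $T'\to T$, let $\sh(T'/T)$ be the cohomology of the mapping cone of $R\Gamma(T,\cO(\ell))\to R\Gamma(T',\cO(\ell))$. We use Godement resolutions, so that these cones are functorial. If $\sh(T)\to\sh(T')$ is injective, then $\sh(T'/T)$ is its cokernel. With $\sfq:=\sh(B^k/\sigma_k)$, we have an exact sequence
\begin{equation}\label{eq:les}
\cdots\longrightarrow\sh^i(\sigma_k)\longrightarrow\sh^i(B^k)\longrightarrow\sfq^i\longrightarrow\sh^{i+1}(\sigma_k)\longrightarrow\cdots .
\end{equation}
The reduced preimage of $X$ in $B^j$ is $\cZ_j$. In particular, $D_2=\cZ_2$ is the blow-up of $X\times X$ along the diagonal, so $\sh(D_2)=\sh(X)\otimes\sH$.

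\begin{lem}\label{lem:q}
If $k=2$, then $\sfq=\sh(X)\otimes U$. If $k=3$, there is an exact sequence
$$
\cdots\longrightarrow\sfq^i\longrightarrow\big(\sh(B^2)\otimes U\big)^i\xrightarrow{\ \partial\ }\big(\sh(X)\otimes\wedge^2U\big)^i\longrightarrow\sfq^{i+1}\longrightarrow\cdots,
$$
where $\partial$ is induced by the restriction $\sh(B^2)\to\sh(D_2)=\sh(X)\otimes\sH$ and the projection $\sH\otimes U\to\wedge^2U$.
\end{lem}

\begin{proof}
By \eqref{eq:excision}, $\sfq=\sh(D_k/\sigma_{k-1})$. This settles the case $k=2$. For $k=3$, let $C$ be the pullback of the divisor $D_2$ to $B^{2,3}$. Forgetting $\xi$ maps the left square below to the right one:
$$
\xymatrix{
C\ar[r]\ar[d]&B^{2,3}\ar[d]^-{\nu}&&D_2\ar[r]\ar[d]&B^2\ar[d]^-{\alpha_2}\\
\cZ_3\ar[r]&D_3&&X\ar[r]&\sigma_2 .
}
$$
The right square satisfies excision by \eqref{eq:excision}. For the left one, we check the hypotheses of (DB3). As $\sigma_2$ is normal, $\alpha_2$ is an isomorphism over $\sigma_2\setminus X$. So $(p,\xi)\mapsto(p,\xi_p,\xi)$ is a morphism inverse to $\nu$ over $D_3\setminus\cZ_3$. Since $B^{2,3}$ is the blow-up of $X\times B^2$ along the smooth center $\cW_2$ of codimension $n$, the first inequality of Proposition \ref{prop:lc} for $k=2$ says precisely that $(B^{2,3},C)$ is log canonical. Hence $C$ is reduced and Du Bois. So are $D_3$ and $\cZ_3$, by Proposition \ref{prop:lc} and Remark \ref{rem:Z3}.

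Taking cones between the two Mayer--Vietoris triangles, we obtain an exact sequence
$$
\cdots\longrightarrow\sfq^i\longrightarrow\sh^i(B^{2,3}/B^2)\oplus\sh^i(\cZ_3/X)\longrightarrow\sh^i(C/D_2)\longrightarrow\sfq^{i+1}\longrightarrow\cdots .
$$
The blow-up $B^{2,3}\to B^2\times X$ induces an isomorphism on $\sh$. By the projection formula, so does $C\to D_2\times X$. The same holds for the map $\cZ_3\to X\times X^{(2)}$ sending $(p,\xi)$ to $p$ and the residual cycle $\xi-p$, since it is a birational morphism of varieties with rational singularities. By the K\"unneth formula,
$$
\sh(B^{2,3}/B^2)=\sh(B^2)\otimes U,\qquad \sh(\cZ_3/X)=\sh(X)\otimes(S^2\sH/\CC),\qquad \sh(C/D_2)=\sh(X)\otimes\sH\otimes U .
$$
The map $C\to\cZ_3$ lies over the quotient map $X\times X^2\to X\times X^{(2)}$. So the map from the second space to the third is induced by the natural inclusion
$$
S^2\sH/\CC=U\oplus S^2U\hookrightarrow U\oplus(U\otimes U)=\sH\otimes U,
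$$
whose cokernel is $\wedge^2U$. Cancelling $\sh(\cZ_3/X)$ against its image gives the lemma.
\end{proof}

\noindent\emph{Negative twists.} Let $\ell<0$. Since $\cO(1)$ is nef and big on $B^j$, Kawamata--Viehweg vanishing shows that $\sh(B^j)$ is concentrated in degree $d_j$. It is nonzero for $\ell\ll0$. For $k=3$ we get $\partial=0$, because $\dim D_2<d_2$. So for both values of $k$, Lemma \ref{lem:q} and \eqref{eq:les} give
\begin{equation}\label{eq:neg}
\sfq\twoheadrightarrow\sh(B^{k-1})\otimes U\qquad\text{and}\qquad\sh^i(\sigma_k)=\sfq^{i-1}\quad\text{for $i<d_k$}.
\end{equation}
Recall that $\sigma_k$ is Cohen--Macaulay if and only if $\sh^i(\sigma_k)=0$ for all $i<d_k$ and $\ell\ll0$. If $U^j\neq0$ for some $0<j<n$, then by \eqref{eq:neg} this fails for $i=d_{k-1}+j+1<d_k$. Suppose instead that $U$ is concentrated in degree $n$. Then $\sfq$ is concentrated in degree $d_k-1$ by Lemma \ref{lem:q}, since $d_{k-1}+n=d_k-1$ and $d_1+2n+1=d_3-1$. Hence $\sh^i(\sigma_k)=0$ for all $i<d_k$ and all $\ell<0$. This proves the equivalence in (4).

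The singularities of $\sigma_k$ are rational if and only if $\cO_{\sigma_k}=R\alpha_{k*}\cO_{B^k}$, that is, if and only if $\sfq=0$ for every $\ell\in\mathbb{Z}$. This holds when $U=0$ by Lemma \ref{lem:q}, and it fails when $U\neq0$ by \eqref{eq:neg}. This proves (5).

\medskip

\noindent\emph{The zero twist.} Assume that $U$ is concentrated in degree $n$. In view of (2), (3) and the vanishing for $\ell<0$, the embedding of $\sigma_k$ is arithmetically Cohen--Macaulay once $H^i(\sigma_k,\cO_{\sigma_k})=0$ for $0<i<d_k$. So let $\ell=0$. By \eqref{eq:les}, it is enough to show that $\sh^i(B^k)\to\sfq^i$ is injective for $i>0$ and surjective for $i<d_k-1$. As $X^{(j)}$ has rational singularities, pullback along $B^j\to X^{(j)}$ gives $\sh(B^j)=S^j\sH$.

For $k=2$, the map is $\CC\oplus U\oplus S^2U\to U\oplus(U\otimes U)$. Its kernel is $\CC$, and its cokernel lies in degree $2n=d_2-1$, as required.

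For $k=3$, composing $\sh(B^3)\to\sfq$ with the maps of Lemma \ref{lem:q} gives a complex
$$
S^3\sH\longrightarrow S^2\sH\otimes U\xrightarrow{\ \partial\ }\sH\otimes\wedge^2U,
$$
induced by the inclusions $S^3\sH\subseteq S^2\sH\otimes\sH\subseteq\sH^{\otimes3}$. Its parts of positive degree lie in degrees $n$, $2n$ and $3n$, and they are
$$
U\to U\to0,\qquad S^2U\to U\otimes U\to\wedge^2U,\qquad S^3U\to S^2U\otimes U\to U\otimes\wedge^2U .
$$
The first two are short exact. The third is left exact, because a tensor that is symmetric in its first two and in its last two factors is symmetric. Thus $\partial$ is surjective in degrees below $3n$, so $\sfq^i=(\ker\partial)^i$ for $i\leq3n=d_3-2$. Moreover, $\sh^i(B^3)$ maps isomorphically onto $(\ker\partial)^i$ for all $i>0$, and $\sfq^0=0$. This completes the proof of (4), and of Theorem \ref{thm:main}. \qed

\end{document}
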